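\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pmp}{\mathbb{P}_{\mathrm{MP}}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\R}{\hat{\mathbf{R}}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\F}{\mathbf{F}^+}
\newcommand{\lspk}{\lambda_{\mathrm{spk}}^\infty}
\newcommand{\bs}{\boldsymbol}

\title{Error Exponents for Single Source Detection: A Short Proof
using the Likelihood Ratio of the Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Bianchi, Debbah,
Ma\"{\i}da and Najim on the error exponents of the Generalized
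Likelihood Ratio Test for the detection of one source by a large sensor
array. The exponent at a fixed level and the whole error exponent curve
are obtained, for every signal-to-noise ratio. The main tool is an
elementary inequality: with $K$ sensors, the likelihood ratio of the
sample eigenvalues lies between $1/e$ and $K$ times the minimum of an
explicit function of one variable. The theorem follows by a change of
measure. The only limit theorem borrowed from random matrix theory is
that of Mar\v{c}enko and Pastur. The argument also shows that no test
based on the eigenvalues has better exponents.
\end{abstract}

\section{Introduction}

A receiver with several sensors often has to decide whether a
transmitter is active before it has learned the channel or the noise
level. Spectrum sensing for cognitive radio is the usual example. With
$K$ sensors and $N$ snapshots, the decision is between
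\begin{equation}\label{eq:model}
{\bs y}(n)=\begin{cases}
{\bs w}(n)&\text{under }H_0,\\
{\bs h}\,s(n)+{\bs w}(n)&\text{under }H_1,
\end{cases}\qquad n=0,\dots,N-1.
\end{equation}
Here the ${\bs w}(n)\sim\mathcal{CN}(0,\sigma^2\mathbf I_K)$ and the
$s(n)\sim\mathcal{CN}(0,1)$ are all independent, while $\sigma^2>0$ and
${\bs h}\in\mathbb C^K$ are deterministic and unknown. The
\emph{Generalized Likelihood Ratio Test} (GLRT) compares the largest
eigenvalue of the sample covariance matrix with the average eigenvalue.
The main theorem of Bianchi, Debbah, Ma\"{\i}da and Najim
\cite[Theorem~2]{BDMN} gives the exponential rates at which its error
probabilities vanish when $K$ and $N$ grow proportionally.

The proof in \cite{BDMN} has three substantial ingredients:
\begin{itemize}
\item a large deviation analysis of the joint density of the
eigenvalues, along the lines of \cite{Mai07} and
\cite[Section~2.6.2]{AGZ};
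\item the limit of the rank-one spherical integral \cite{GM05}, together
with its continuity in the spectrum \cite{Mai07};
\item for a fixed level, a separate estimate at the scale $N^{-2/3}$,
based on the Tracy--Widom theorem. It is needed because the threshold
tends to a point where the rate function is discontinuous.
\end{itemize}
The first two have since been revisited. Guionnet and Husson \cite{GH20}
replace the joint density by a tilting argument, which takes the
asymptotics of the spherical integral as an input. In \cite{GH22} they
reprove these asymptotics, using large deviations of Dirichlet laws for
discrete spectra and then an approximation step, and apply them to
spiked Wishart matrices; see also \cite{BG20}. For real data without a
source, Gaussian comparison gives a quick large deviation upper bound
\cite{Sto26}. A large deviation principle does not, however, settle the
case of a fixed level. On the statistical side, Onatski, Moreira and
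Hallin \cite{OMH13} study the likelihood ratio of the eigenvalues of
real data by steepest descent. They prove contiguity below the critical
signal-to-noise ratio, and exponential decay of the likelihood ratio
under $H_0$ above it.

The proof given here takes none of the three ingredients as an input.
We write the spherical integral as an explicit factor times the density
of a sum of exponential variables \emph{at its mean}. This density value
lies in $[1/e,K]$ for every spectrum, so that the limit and its
uniformity come together in a few lines. A comparison of two spiked
models then gives the large deviations under both hypotheses at once.
The fixed level requires no finer analysis: the acceptance region has
probability $1-\alpha$ under $H_0$, and the likelihood ratio is
essentially constant on it at the exponential scale. The limits of the
largest eigenvalue under $H_0$ and $H_1$ are consequences of the
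argument and are not assumed.

Several of the ideas are borrowed. Kume and Wood \cite{KW05} represent
integrals of this type as density values, in order to derive saddlepoint
approximations. Barvinok and Hartigan \cite{BH10} use a density at its
mean to express volumes and exponential integrals of polytopes, and
Barvinok and Rudelson \cite{BR22} bound such densities by log-concavity.
Our Proposition~\ref{prop:LR} applies their method to the simplex.
Tilting by a spike with a random direction comes from \cite{GH20}.
Locating the tilted law by means of the upper bound is the device of the
G\"artner--Ellis theorem, also used in \cite{GM20}, and our treatment of
the fixed level follows the proof of Stein's lemma (see \cite{DZ} for
both). The contribution of this paper is the short proof that results
from combining them.

Section~\ref{sec:glrt} describes the test and the asymptotic regime.
Section~\ref{sec:rmt} lists the classical results that we quote and
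proves the bound on the likelihood ratio. The theorem is stated and
proved in Section~\ref{sec:power}, and Section~\ref{sec:comp} compares
the GLRT with other tests. The proofs of three lemmas are deferred to
the appendices.

\subsection*{Notations}

We write $\PP_i$ for the probability under $H_i$, $\mathbf A^H$ for the
conjugate transpose of $\mathbf A$, and $\|\mathbf A\|_F$ for its
Frobenius norm. A \emph{spectrum} is a nonzero vector
${\bs\lambda}=(\lambda_1\ge\dots\ge\lambda_K\ge0)$. A sequence of
probabilities $q_N$ is \emph{negligible} if $N^{-1}\log q_N\to-\infty$.

\section{Generalized Likelihood Ratio Test}\label{sec:glrt}

\subsection{Statistic and threshold}

Let $K,N\ge2$, let $\Y=[{\bs y}(0),\dots,{\bs y}(N-1)]$, and let
$\bs\lambda$ be the spectrum of $\R=N^{-1}\Y\Y^H$. The GLRT decides
$H_1$ when
$$
T_N=\frac{\lambda_1}{K^{-1}\tr\R}
$$
exceeds a threshold. Its miss probability at level $\alpha\in(0,1)$ is
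$$
\beta_N(\alpha)=\inf\{\PP_1(T_N<\gamma):\ \PP_0(T_N>\gamma)\le\alpha\}.
$$
The infimum is attained at the smallest admissible threshold, denoted by
$\gamma_N(\alpha)$. The law of $T_N\ge1$ has no atom, since $T_N=\gamma$
forces $\det(\R-\gamma K^{-1}(\tr\R)\mathbf I_K)$, a nonzero polynomial
in the real and imaginary parts of $\Y$, to vanish. Hence
\begin{equation}\label{eq:threshold}
\PP_0(T_N<\gamma_N(\alpha))=1-\alpha,\qquad
\PP_1(T_N<\gamma_N(\alpha))=\beta_N(\alpha).
\end{equation}

\subsection{Asymptotic framework}

All limits are taken in the following regime.

\begin{assumption}\label{ass}
As $N\to\infty$, $K/N\to c\in(0,\infty)$ and
$\rho_K:=\|{\bs h}\|^2/\sigma^2\to\rho\in[0,\infty)$.
\end{assumption}

By scale invariance we take $\sigma^2=1$. For $t\in[0,1)$, let $\QQ_t$
be the law of $\bs\lambda$ when the columns of $\Y$ are independent with
law $\mathcal{CN}(0,(\mathbf I_K-t{\bs u}{\bs u}^H)^{-1})$, where
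$\|{\bs u}\|=1$. By unitary invariance, $\QQ_t$ does not depend on
$\bs u$. The spectrum has law $\QQ_0$ under $H_0$ and $\QQ_{\theta_N}$
under $H_1$, where
$$
\theta_N=\frac{\rho_K}{1+\rho_K}\ \longrightarrow\
\theta=\frac{\rho}{1+\rho}.
$$
We put $\theta_c=\sqrt c/(1+\sqrt c)$, so that $\rho>\sqrt c$ means
$\theta>\theta_c$.

\section{Large random matrices - Likelihood ratio of the spectrum}
\label{sec:rmt}

\subsection{Classical results}

Let $\lambda^\pm=(1\pm\sqrt c)^2$. The Mar\v{c}enko--Pastur law $\Pmp$
has density $\sqrt{(\lambda^+-y)(y-\lambda^-)}/(2\pi cy)$ on
$(\lambda^-,\lambda^+)$, plus an atom of mass $1-1/c$ at $0$ if $c>1$.
Its mean is $1$. Let $\X$ be a $K\times N$ matrix of independent
$\mathcal{CN}(0,1)$ entries. We quote five facts.
\begin{enumerate}
\item[(a)] The empirical eigenvalue distribution of $N^{-1}\X\X^H$
converges weakly to $\Pmp$, in probability. Moreover
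\cite[Chapter~3]{BS10}, for $x>\lambda^+$,
\begin{equation}\label{eq:stieltjes}
c\int\frac{\Pmp(dy)}{x-y}=\frac{x+c-1-\sqrt{(x+c-1)^2-4cx}}{2x}.
\end{equation}
\item[(b)] If $f$ is real and $\ell$-Lipschitz for $\|\cdot\|_F$, then
$\PP(f(\X)>\EE f(\X)+r)\le e^{-r^2/\ell^2}$ for $r>0$
\cite[Theorem~5.6]{BLM}.
\item[(c)] The vector of ordered singular values of a matrix is
$1$-Lipschitz from $\|\cdot\|_F$ to the Euclidean norm \cite{Mir60}.
\item[(d)] Convergence in the quadratic Wasserstein distance $W_2$ is
equivalent to weak convergence together with convergence of second
moments \cite[Theorem~7.12]{Vil03}.
\item[(e)] A convolution of log-concave densities is log-concave
\cite{Pre73}.
\end{enumerate}

\subsection{Behaviour of the bulk}

A standard concentration argument (compare \cite{GZ00}) allows us to
treat the bulk and the trace as deterministic.

\begin{lemma}\label{lem:bulk}
There are sets $G_N$ of spectra with the following properties.
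\begin{enumerate}
\item If $t_N\to t\in[0,1)$, then $\QQ_{t_N}(G_N^c)$ is negligible.
\item Along any sequence of spectra in $G_N$ with $N\to\infty$,
$K^{-1}\sum_j\delta_{\lambda_j}\to\Pmp$ weakly and
$K^{-1}\sum_j\lambda_j\to1$. Consequently, for each $\delta>0$ and all
large $N$, $\lambda^+-\delta<T_N\le2\lambda_1$ on $G_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the $W_2$ distance between
$K^{-1}\sum_j\delta_{\sqrt{\lambda_j}}$ and the image of $\Pmp$ by the
square root. By (c), $D$ is an $(NK)^{-1/2}$-Lipschitz function of the
data matrix. By (a), (d) and the law of large numbers for $\|\X\|_F^2$,
$D(\X)\to0$ in probability. As $\EE D(\X)^2\le2$, we also have
$d_N:=\EE D(\X)\to0$. Put $G_N=\{D\le d_N+2K^{-1/4}\}$. The second
property follows from (d).

To realize $\QQ_t$, let $\Y$ be $\X$ with its first row multiplied by
$\kappa=(1-t)^{-1/2}$. Then $\EE D(\Y)\le d_N+\kappa K^{-1/2}$, and
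$D(\Y)$ is $\kappa(NK)^{-1/2}$-Lipschitz in $\X$. When
$K^{1/4}\ge\kappa$, fact (b) with $r=K^{-1/4}$ gives
$\QQ_t(G_N^c)\le e^{-(1-t)N\sqrt K}$.
\end{proof}

\subsection{A two-sided bound on the likelihood ratio}

The Gaussian density of $\Y$ with parameters $(t,{\bs u})$, divided by
its density under $H_0$, is $(1-t)^N\exp(Nt\,{\bs u}^H\R{\bs u})$. Since
$\QQ_t$ does not depend on $\bs u$, we may average over $\bs u$ uniform
on the unit sphere of $\mathbb C^K$. The squared moduli $w_j$ of the
coordinates of $\bs u$ in an eigenbasis of $\R$ are then uniform on the
simplex $\Delta=\{w_j\ge0,\ \sum_jw_j=1\}$. The average depends on
$\bs\lambda$ only, so that, with $dw=dw_2\cdots dw_K$,
\begin{equation}\label{eq:L}
L_t:=\frac{d\QQ_t}{d\QQ_0}
=(1-t)^N(K-1)!\int_\Delta e^{Nt\sum_jw_j\lambda_j}\,dw .
\end{equation}
For $t\in(0,1)$ and $z>\lambda_1$, define
\begin{equation}\label{eq:Phi}
\Phi_N(z)=tz+\log(1-t)-\frac1N\sum_{j=1}^K\log\big(t(z-\lambda_j)\big)
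+\frac1N\log\frac{(K-1)!}{N^K}.
\end{equation}

\begin{prop}\label{prop:LR}
For every spectrum and every $t\in(0,1)$, $\Phi_N$ attains its minimum
at a point $z_N\in(\lambda_1,\lambda_1+K/(Nt)]$, and
$$
e^{-1}\ \le\ L_t\,e^{-N\Phi_N(z_N)}\ \le\ K .
$$
\end{prop}

\begin{proof}
A minimizer $z_N$ exists because $\Phi_N$ tends to $+\infty$ at both
ends of $(\lambda_1,\infty)$. Put $p_j=1/(Nt(z_N-\lambda_j))$. The
equation $\Phi_N'(z_N)=0$ reads $\sum_jp_j=1$. As $p_1$ is the largest
term, $p_1\ge1/K$, which locates $z_N$. On $\Delta$ we have
$Nt\sum_jw_j\lambda_j=Ntz_N-\sum_jw_j/p_j$, whence
$$
L_t\,e^{-N\Phi_N(z_N)}
=\int_\Delta\prod_{j=1}^K\frac{e^{-w_j/p_j}}{p_j}\,dw=g(1),
$$
where $g$ is the density of a sum $S$ of independent exponential
variables with means $p_1,\dots,p_K$. The first factor of the integrand
is at most $1/p_1\le K$, so $g(1)\le K$. Next, $\EE S=1$ and $g$ is
log-concave by (e). Jensen's inequality and the nonnegativity of
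relative entropy give
$$
\log g(1)\ \ge\ \EE\log g(S)
\ =\ \int_0^\infty g(s)\log\frac{g(s)}{e^{-s}}\,ds-\EE S\ \ge\ -1 .
$$
\end{proof}

\section{Asymptotic analysis of the error probabilities}
\label{sec:power}

\subsection{Error exponents}

The \emph{error exponent} at a fixed level $\alpha$ is
$\mathcal E_T=\lim-N^{-1}\log\beta_N(\alpha)$. The \emph{error exponent
curve} $\mathcal S_T$ consists of the pairs $(a,b)\in(0,\infty)^2$ for
which some sequence of levels $\alpha_N$ satisfies
$$
-N^{-1}\log\alpha_N\to a,\qquad -N^{-1}\log\beta_N(\alpha_N)\to b .
$$
For $x\ge\lambda^+$, let $\F(x)=\int\log(x-y)\,\Pmp(dy)$ and
$$
I_0^+(x)=x-\lambda^+-(1-c)\log\frac{x}{\lambda^+}
-2c\big(\F(x)-\F(\lambda^+)\big).
$$
When $\rho>\sqrt c$, let also $\lspk=(1+\rho)(1+c/\rho)$ and
$$
I_\rho^+(x)=\frac{x-\lspk}{1+\rho}-(1-c)\log\frac{x}{\lspk}
-c\big(\F(x)-\F(\lspk)\big).
$$

\begin{theo}[{\cite[Theorem~2]{BDMN}}]\label{the:main}
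Under Assumption~\ref{ass}:
\begin{enumerate}
\item The limit $\mathcal E_T$ exists for every $\alpha\in(0,1)$. It
equals $I_\rho^+(\lambda^+)$ if $\rho>\sqrt c$, and $0$ if
$\rho\le\sqrt c$.
\item If $\rho>\sqrt c$, then
$\mathcal S_T=\{(I_0^+(x),I_\rho^+(x)):\ \lambda^+<x<\lspk\}$. If
$\rho\le\sqrt c$, then $\mathcal S_T$ is empty.
\end{enumerate}
\end{theo}

\begin{remark}
The theorem is stated in \cite{BDMN} for $c<1$, and its validity for
$c\ge1$ is noted there. The proof below covers both cases.
\end{remark}

\subsection{Likelihood ratio and large deviations of $T_N$}

We first express the rate functions through the parameter $t\in(0,1)$.
The same parametrization appears in exponential last-passage percolation
\cite{EJS20}. Let
$$
\Psi(t,x)=tx-c\log t+\log(1-t),\qquad m(t)=\frac ct+\frac1{1-t},
$$
so that $\partial_t\Psi=x-m(t)$. The function $m$ decreases from
$\infty$ to $\lambda^+$ on $(0,\theta_c]$ and increases back to $\infty$
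on $[\theta_c,1)$. For $x\ge\lambda^+$, let
$t_-(x)\le\theta_c\le t_+(x)$ be the solutions of $m(t)=x$, and set
\begin{align*}
J_0(x)&=\Psi(t_+(x),x)-\Psi(t_-(x),x),\\
J_t(x)&=\Psi(t_+(x),x)-\Psi(t,x)&&(\theta_c\le t<1),\\
\phi_t(x)&=\Psi(t,x)-c\F(x)+c\log c-c,\qquad
\Lambda_t(x)=\inf_{z>x}\phi_t(z)&&(0<t<1).
\end{align*}
We put $J_0=J_t=+\infty$ on $(-\infty,\lambda^+)$. The next lemma is
pure calculus and is proved in Appendix~\ref{app:calc}.

\begin{lemma}\label{lem:calc}
On $[\lambda^+,\infty)$:
\begin{enumerate}
\item $J_0=I_0^+$. If $\rho>\sqrt c$, then $m(\theta)=\lspk$ and
$J_\theta=I_\rho^+$.
\item For $t\in\{0\}\cup[\theta_c,1)$, $J_t$ is continuous and tends to
infinity. It vanishes at $\lambda^+$ if $t=0$ and at $m(t)$ otherwise.
It is strictly decreasing before this point and strictly increasing
after it.
\item $\Lambda_t=J_0-J_t$ if $t\ge\theta_c$, and $\Lambda_t\ge0$ if
$0<t\le\theta_c$.
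\end{enumerate}
\end{lemma}

Write $B_N(x,\delta)=G_N\cap\{|T_N-x|<\delta\}$. On these sets the
likelihood ratio is nearly constant at the exponential scale. The value
of the constant is the limit found in \cite{GM05}; we derive it from
Proposition~\ref{prop:LR}.

\begin{lemma}\label{lem:limit}
Let $t_N\to t\in(0,1)$, $x\ge\lambda^+$ and $\epsilon>0$. There is
$\delta>0$ such that, for all large $N$,
$$
|N^{-1}\log L_{t_N}-\Lambda_t(x)|\le\epsilon\quad\text{on }B_N(x,\delta).
$$
\end{lemma}

The Large Deviation Principle (LDP) for $T_N$ follows from it.

\begin{lemma}\label{lem:ldp}
Suppose that $t_N=t=0$, or that $t_N\to t\in[\theta_c,1)$. For every
closed $C\subset\mathbb R$ and every open $O\subset\mathbb R$,
$$
\limsup\frac1N\log\QQ_{t_N}(T_N\in C)\le-\inf_CJ_t,\qquad
\liminf\frac1N\log\QQ_{t_N}(T_N\in O)\ge-\inf_OJ_t .
$$
In particular, $T_N$ converges in probability to the zero of $J_t$.
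\end{lemma}

These two lemmas are proved in Appendix~\ref{app:ldp}.

\subsection{Proof of Theorem~\ref{the:main}}

\emph{Fixed level.} If $\theta=0$, then \eqref{eq:threshold} and the
bound $L_t\ge(1-t)^N$ give
$\beta_N(\alpha)\ge(1-\theta_N)^N(1-\alpha)$, so $\mathcal E_T=0$.

Let $\theta>0$. Under $H_0$, $T_N\to\lambda^+$ in probability by
Lemma~\ref{lem:ldp}, so $\gamma_N(\alpha)\to\lambda^+$. Consider
$A_N=G_N\cap\{T_N<\gamma_N(\alpha)\}$. By \eqref{eq:threshold} and
Lemma~\ref{lem:bulk}, $\QQ_0(A_N)\to1-\alpha$, and for each $\delta>0$
we have $A_N\subset B_N(\lambda^+,\delta)$ when $N$ is large. Moreover,
$\beta_N(\alpha)$ differs from $\int_{A_N}L_{\theta_N}\,d\QQ_0$ by a
negligible amount. Lemma~\ref{lem:limit} therefore gives
$$
N^{-1}\log\beta_N(\alpha)\ \longrightarrow\ \Lambda_\theta(\lambda^+).
$$
By Lemma~\ref{lem:calc}, this limit is $-I_\rho^+(\lambda^+)$ if
$\theta>\theta_c$. If $\theta\le\theta_c$ it is nonnegative, hence zero
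because $\beta_N(\alpha)\le1$.

\emph{Error exponent curve.} Let $a>0$, and let $\alpha_N$ be any levels
with $-N^{-1}\log\alpha_N\to a$, for instance $\alpha_N=e^{-Na}$. If
$\rho\le\sqrt c$, then $\beta_N(\alpha_N)\ge\beta_N(1/2)$ for large $N$.
The miss exponent is zero by the first part, so
$\mathcal S_T=\emptyset$.

Let $\rho>\sqrt c$. For $y>\lambda^+$, Lemmas~\ref{lem:calc}
and~\ref{lem:ldp} give
\begin{equation}\label{eq:tails}
-\frac1N\log\PP_0(T_N>y)\to I_0^+(y),\qquad
-\frac1N\log\PP_1(T_N<y)\to I_\rho^+(\min(y,\lspk)).
\end{equation}
Let $x>\lambda^+$ be the unique solution of $I_0^+(x)=a$, and let
$\lambda^+<y<x<y'$. By the first limit,
$\PP_0(T_N>y')<\alpha_N<\PP_0(T_N>y)$ for large $N$. Hence
$y\le\gamma_N(\alpha_N)\le y'$ and
$$
\PP_1(T_N<y)\le\beta_N(\alpha_N)\le\PP_1(T_N<y').
$$
Apply the second limit in \eqref{eq:tails} and let $y,y'\to x$. We
obtain $-N^{-1}\log\beta_N(\alpha_N)\to I_\rho^+(\min(x,\lspk))$, which
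is positive exactly when $x<\lspk$. As $a$ ranges over $(0,\infty)$, $x$
ranges over $(\lambda^+,\infty)$, and the description of $\mathcal S_T$
follows. \qed

\section{Comparison with other tests based on the eigenvalues}
\label{sec:comp}

The same change of measure applies to any acceptance region that depends
on the spectrum only, even one designed with knowledge of $\sigma^2$ and
$\rho$.

\begin{prop}\label{prop:opt}
Let $\rho>\sqrt c$. Consider a test which accepts $H_0$ when
$\bs\lambda$ lies in a Borel set $A_N$. Put $\alpha_N=\PP_0(A_N^c)$ and
$b=\limsup-N^{-1}\log\PP_1(A_N)$.
\begin{enumerate}
\item If $\limsup\alpha_N<1$, then $b\le\mathcal E_T$.
\item If $\liminf-N^{-1}\log\alpha_N\ge I_0^+(x)$ for some
$x\in(\lambda^+,\lspk)$, then $b\le I_\rho^+(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $y=\lambda^+$ in the first case and $y\in(\lambda^+,x)$ in the
second. Let $\delta>0$ and $B_N=B_N(y,\delta)$. Since
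$\PP_0(A_N\cap B_N)\ge\PP_0(B_N)-\alpha_N$, Lemmas~\ref{lem:bulk}
and~\ref{lem:ldp} give
$\liminf N^{-1}\log\PP_0(A_N\cap B_N)\ge-I_0^+(y)$ in both cases.
Lemma~\ref{lem:limit} then yields
$b\le I_0^+(y)-\Lambda_\theta(y)=I_\rho^+(y)$. In the second case, let
$y\uparrow x$.
\end{proof}

\begin{remark}
This includes the test based on the condition number
$\lambda_1/\lambda_K$. That its curve lies \emph{strictly} below
$\mathcal S_T$ is a separate result \cite[Theorem~3]{BDMN}, which we do
not reprove.
\end{remark}

\section{Conclusion}

Outside a negligible event, the likelihood ratio of the spectrum is
determined by $T_N$ up to a factor $e^{o(N)}$. This follows from a
finite-dimensional inequality and the Mar\v{c}enko--Pastur theorem with
Gaussian concentration. It accounts for the exponent at a fixed level,
for the error exponent curve, and for the optimality of both among tests
based on the eigenvalues.

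\appendices

\section{Proofs of Lemmas~\ref{lem:limit} and~\ref{lem:ldp}:
Change of measure}\label{app:ldp}

\subsection{Proof of Lemma~\ref{lem:limit}}

Suppose that the statement fails. Then, along a subsequence, there are
spectra in $G_N$ with $T_N\to x$ which violate the inequality. By
Lemma~\ref{lem:bulk}, their empirical distributions tend to $\Pmp$ and
$\lambda_1\to x$. Let $\Phi_N$ and $z_N$ correspond to these spectra and
to $t_N$. By Proposition~\ref{prop:LR}, $z_N$ is bounded, so we may
assume that $z_N\to z_*\ge x$.

Fix $z>x$. The function $y\mapsto\log(z-y)$ is continuous on
$[0,(x+z)/2]$, an interval which eventually contains all the
$\lambda_j$. Stirling's formula gives
$N^{-1}\log((K-1)!/N^K)\to c\log c-c$. Thus $\Phi_N(z)\to\phi_t(z)$, and
consequently $\limsup\Phi_N(z_N)\le\Lambda_t(x)$.

Conversely, $\Phi_N'\le1$. For $z>z_*$ and large $N$, this gives
$\Phi_N(z_N)\ge\Phi_N(z)-(z-z_N)$, so
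$\liminf\Phi_N(z_N)\ge\Lambda_t(x)-(z-z_*)$. Letting $z\downarrow z_*$,
we obtain $\Phi_N(z_N)\to\Lambda_t(x)$. By Proposition~\ref{prop:LR},
$N^{-1}\log L_{t_N}$ has the same limit, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:ldp}}

Let $x\ge\lambda^+$ and $\epsilon>0$. Choose the spike $s=t_+(x)$, for
which $J_s(x)=0$. With the convention $\Lambda_0=0$, which matches
$L_0=1$, Lemma~\ref{lem:calc} gives $\Lambda_t(x)-\Lambda_s(x)=-J_t(x)$.
Apply Lemma~\ref{lem:limit} to the numerator and the denominator of
$d\QQ_{t_N}/d\QQ_s=L_{t_N}/L_s$. For all small $\delta$ and all large
$N$, the set $B_N=B_N(x,\delta)$ satisfies
\begin{equation}\label{eq:tilt}
e^{-N(J_t(x)+\epsilon)}\,\QQ_s(B_N)\ \le\ \QQ_{t_N}(B_N)\ \le\
e^{-N(J_t(x)-\epsilon)}\,\QQ_s(B_N).
\end{equation}

\emph{Upper bound.} Use $\QQ_s(B_N)\le1$ in \eqref{eq:tilt}. By
Lemma~\ref{lem:bulk}, $\QQ_{t_N}(G_N^c)$ is negligible, and for
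$x<\lambda^+$ the set $B_N(x,\delta)$ is empty when $\delta$ is small
and $N$ is large. A finite covering now gives the upper bound for
compact sets.

To pass to closed sets, restrict the integral \eqref{eq:L} to
$\{w_1\ge1/2\}$, which is a fraction $2^{1-K}$ of the simplex. This
gives $L_{1/2}\ge2^{-N-K}e^{N\lambda_1/4}$, while
$\int L_{1/2}\,d\QQ_0=1$. Multiplying a row of $\X$ by
$(1-t_N)^{-1/2}$ multiplies $\lambda_1$ by at most $(1-t_N)^{-1}$.
Hence, by Markov's inequality,
$$
\QQ_{t_N}(\lambda_1>M)\le\QQ_0\big(\lambda_1>(1-t_N)M\big)
\le2^{N+K}e^{-N(1-t_N)M/4}.
$$
Since $1\le T_N\le2\lambda_1$ on $G_N$, it suffices to apply the compact
case to $C\cap[1,2M]$ and let $M\to\infty$.

\emph{Lower bound.} The upper bound just proved applies in particular to
$\QQ_s$. By Lemma~\ref{lem:calc}, $J_s$ is bounded away from zero
outside any neighbourhood of $m(s)=x$. Therefore $\QQ_s(B_N)\to1$, and
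\eqref{eq:tilt} gives
$\liminf N^{-1}\log\QQ_{t_N}(T_N\in O)\ge-J_t(x)-\epsilon$ for every
open set $O$ containing $x$. Points $x<\lambda^+$ need no argument, as
$J_t$ is infinite there. \qed

\section{Proof of Lemma~\ref{lem:calc}: Expressions of the rate
functions}\label{app:calc}

All the functions involved are continuous on $[\lambda^+,\infty)$ (for
$\F$ at $\lambda^+$, by monotone convergence), and we differentiate on
$(\lambda^+,\infty)$. The equation $m(t)=x$ reads
$xt^2-(x+c-1)t+c=0$. By \eqref{eq:stieltjes}, and because
$\partial_t\Psi$ vanishes at $t_\pm(x)$,
$$
c\,(\F)'=t_-,\qquad t_-+t_+=1-\frac{1-c}{x},\qquad
\frac{d}{dx}\Psi(t_\pm(x),x)=t_\pm .
$$
Thus $J_0'=t_+-t_-$, and $J_t'=t_+-t$ for $t\ge\theta_c$. By definition,
$J_0(\lambda^+)=0$ and $J_t(m(t))=0$. As $x$ grows, $t_+$ increases
strictly from $\theta_c$ to $1$ and $t_-$ decreases from $\theta_c$ to
$0$. This proves the second point.

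Substitution gives $m(\theta)=\lspk$. Moreover,
$$
(I_0^+)'=1-\frac{1-c}{x}-2t_-=t_+-t_-,\qquad
(I_\rho^+)'=1-\theta-\frac{1-c}{x}-t_-=t_+-\theta .
$$
Since $I_0^+(\lambda^+)=I_\rho^+(\lspk)=0$, the first point follows.

Finally, $c\F(x)+c-c\log c$ and $\Psi(t_-(x),x)$ have the same
derivative. As $x\to\infty$ we have $xt_-(x)\to c$, so both are
$c\log x+c-c\log c+o(1)$. They are therefore equal, and
$$
\phi_t(x)=\Psi(t,x)-\Psi(t_-(x),x).
$$
If $t\ge\theta_c$, then $\phi_t'=t-t_-\ge0$, so
$\Lambda_t=\phi_t=J_0-J_t$. On $(0,\theta_c]$, the function
$t\mapsto\Psi(t,x)$ is convex with critical point $t_-(x)$. Hence
$\phi_t\ge0$ and $\Lambda_t\ge0$ for $t\le\theta_c$. \qed

\begin{thebibliography}{99}

\bibitem{BDMN} P.~Bianchi, M.~Debbah, M.~Ma\"{\i}da and J.~Najim.
Performance of statistical tests for single-source detection using
random matrix theory. \emph{IEEE Trans. Inform. Theory}, 57, 2011.
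arXiv:0910.0827.

\bibitem{Mai07} M.~Ma\"{\i}da. Large deviations for the largest
eigenvalue of rank one deformations of Gaussian ensembles.
\emph{Electron. J. Probab.}, 12, 2007.

\bibitem{AGZ} G.~Anderson, A.~Guionnet and O.~Zeitouni. \emph{An
Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{GM05} A.~Guionnet and M.~Ma\"{\i}da. A Fourier view on the
$R$-transform and related asymptotics of spherical integrals.
\emph{J. Funct. Anal.}, 222, 2005.

\bibitem{GH20} A.~Guionnet and J.~Husson. Large deviations for the
largest eigenvalue of Rademacher matrices. \emph{Ann. Probab.}, 48,
2020. arXiv:1810.01188.

\bibitem{GH22} A.~Guionnet and J.~Husson. Asymptotics of $k$ dimensional
spherical integrals and applications. \emph{ALEA}, 19, 2022.
arXiv:2101.01983.

\bibitem{BG20} G.~Biroli and A.~Guionnet. Large deviations for the
largest eigenvalues and eigenvectors of spiked random matrices.
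arXiv:1904.01820, 2019.

\bibitem{Sto26} M.~Stojnic. An RDT based approach to large deviations of
Wishart and Wigner matrices spectral edges. arXiv:2606.25501, 2026.

\bibitem{OMH13} A.~Onatski, M.~J. Moreira and M.~Hallin. Asymptotic
power of sphericity tests for high-dimensional data.
\emph{Ann. Statist.}, 41, 2013.

\bibitem{KW05} A.~Kume and A.~T.~A. Wood. Saddlepoint approximations for
the Bingham and Fisher--Bingham normalising constants.
\emph{Biometrika}, 92, 2005.

\bibitem{BH10} A.~Barvinok and J.~Hartigan. Maximum entropy Gaussian
approximations for the number of integer points and volumes of
polytopes. \emph{Adv. in Appl. Math.}, 45, 2010. arXiv:0903.5223.

\bibitem{BR22} A.~Barvinok and M.~Rudelson. A quick estimate for the
volume of a polyhedron. arXiv:2112.06322, 2021.

\bibitem{GM20} A.~Guionnet and M.~Ma\"{\i}da. Large deviations for the
largest eigenvalue of the sum of two random matrices.
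\emph{Electron. J. Probab.}, 25, 2020.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques
and Applications}. Springer, 2nd edition, 1998.

\bibitem{BS10} Z.~Bai and J.~W. Silverstein. \emph{Spectral Analysis of
Large Dimensional Random Matrices}. Springer, 2nd edition, 2010.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{Mir60} L.~Mirsky. Symmetric gauge functions and unitarily
invariant norms. \emph{Quart. J. Math.}, 11, 1960.

\bibitem{Vil03} C.~Villani. \emph{Topics in Optimal Transportation}.
American Mathematical Society, 2003.

\bibitem{Pre73} A.~Pr\'ekopa. On logarithmic concave measures and
functions. \emph{Acta Sci. Math. (Szeged)}, 34, 1973.

\bibitem{GZ00} A.~Guionnet and O.~Zeitouni. Concentration of the
spectral measure for large matrices. \emph{Electron. Commun. Probab.},
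5, 2000.

\bibitem{EJS20} E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen.
Right-tail moderate deviations in the exponential last-passage
percolation. arXiv:2004.04285, 2020.

\end{thebibliography}
\end{document}
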